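\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{float}
\usepackage{algorithm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\Sift}{\mathsf{Sift}}
\newcommand{\Update}{\mathsf{Update}}
\newcommand{\poly}{\operatorname{poly}}

\title{Learning automata from smallest counterexamples:\\
An optimal bound in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A learner proposes deterministic finite automata and is told, each time, the smallest word on which its proposal is wrong. For a target with $n$ states over $k$ letters, the best known polynomial-time learner \citep{Birkendorf2000} has a guarantee of $kn^2$ counterexamples, although $O(kn\log n)$ suffice if running time is ignored. We close this gap with a polynomial-time learner that receives at most $(k-1)n\log_2 n+n\log_2k+4n$ counterexamples. The leading term is optimal, including its constant. Randomization reduces it by a factor arbitrarily close to 2, and no further. We also obtain an optimal polynomial-time algorithm for self-directed learning of automata. The method extends the branch prediction game that \citet{Kosoy2026b} introduced for sequence prediction.
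\end{abstract}

\section{Introduction}
\label{sec:intro}

Identifying a deterministic finite automaton (DFA) from its behavior is one of the oldest problems in learning theory \citep{Moore1956,Angluin1987}. In the equivalence query model, the learner submits a hypothesis and receives a word on which it is wrong. If the teacher may choose any such word, DFAs cannot be learned in polynomial time \citep{Angluin1990}. The situation changes if the teacher returns the \emph{smallest} counterexample, ordered by length and then lexicographically. This is the word found by a teacher who runs breadth-first search on the product of the hypothesis and the target. The model also captures online prediction of labels when the words are listed in order \citep{Porat1991}.

Let the target have $n$ states and $k$ input letters. We would like a learner that (i) runs in polynomial time, (ii) receives only $O(kn\log n)$ counterexamples, and (iii) handles every DFA. \citet{Birkendorf2000}, in work first presented in 1998, achieved each \emph{pair} of these requirements.

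For (i) and (iii), they gave a learner that receives fewer than $kn^2$ counterexamples, improving the $kn^3$ bound of \citet{Ibarra1991}. This misses (ii) by a factor of about $n/\log n$.

For (ii) and (iii), they showed that $(1+o(1))kn\log n$ counterexamples suffice. The argument applies to any finite class and bounds the number of counterexamples by the logarithm of its size, as the halving algorithm does \citep{Littlestone1988}. With the count of \citet{Domaratzki2002}, this logarithm is $(k-1+o(1))n\log n$ for fixed $k$. But the class is exponentially large, and the argument gives no efficient learner.

For (i) and (ii), they gave an efficient learner with $(1+o(1))kn\log n$ counterexamples for \emph{leveled} DFAs, which operate on words of one fixed length. They also proved a lower bound of $(\frac14+o(1))kn\log n$. To the best of our knowledge, it has remained open whether all three requirements can be met together.

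We show that they can. Our learner runs in polynomial time, does not know $n$, uses hypotheses with at most $n$ states, and receives at most
\[
  (k-1)n\log n+n\log k+4n
\]
counterexamples (Theorem~\ref{thm:main}). No deterministic learner can guarantee fewer than $(k-1)n(\log n-\log\log n-2)$, whatever its running time (Theorem~\ref{thm:lower}). Thus efficiency costs nothing, even in the leading constant. We also determine the constant for randomized learners (Theorem~\ref{thm:random}), and obtain consequences for self-directed learning and for automatic sequences (Section~\ref{sec:prediction}).

The difficulty is the following. Each transition of the hypothesis has a set of candidate target states that are consistent with the data. If the states were known in advance, a plurality vote among the candidates would cost $\log n$ mistakes per transition. However, states are discovered along the way, and each discovery can add a candidate to almost every transition. Counting eliminated candidates then gives only $kn^2$.

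The way around this comes from \citet[Appendix~A.1]{Kosoy2026b}, who met a similar difficulty in predicting sequences of low right-to-left automaticity. In her \emph{branch prediction game}, elements descend a tree that is revealed gradually, and each element is predicted to go where most of its predecessors went. The elements learn from one another, so $E$ of them cause only $O(E\log E)$ mistakes in total. That paper plays a separate game on each level of a layered automaton. Our starting point is that, with smallest counterexamples, all transitions of an arbitrary DFA can play in a single game.

Two further steps are needed. First, all future predictions must be committed in advance to a small DFA. We use the discrimination tree of \citet{Kearns1994}, with one stored guess per node in place of their membership queries. The guess changes only upon a mistake, much like the preferred child in the dynamic trees of \citet{Sleator1983}. Second, about $kn$ words take part in the game, whereas the optimal bound pays for only $(k-1)n$ of them. We extend the game by a move that splits an element, and show that the mistakes a word causes before it is recognized as a new state are paid for by its successors. The proof uses a recursively defined weight, reminiscent of context-tree weighting \citep{Willems1995}.

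Our main contribution is the upper bound. The lower bound is a short shattering argument in the spirit of \citet{Ishigami1997}, who showed that the VC dimension of DFAs is $(k-1+o(1))n\log n$. We leave open whether its $\log\log n$ term can be removed.

\section{Setting}
\label{sec:setting}

This section fixes the notation, the learning protocol and the criteria by which we judge a learner.

\subsection{Preliminaries and Notation}

The input alphabet is $[k]:=\{0,\dots,k-1\}$ with $k\geq2$, and $\eps$ is the empty word. All logarithms are binary, except for $\ln$. We allow any finite output alphabet $\Delta$ with $|\Delta|\geq2$. An \emph{automaton} is a complete deterministic finite automaton whose states carry outputs in $\Delta$. We identify it with the function $[k]^*\to\Delta$ that it computes. DFAs are the case $\Delta=\{0,1\}$.

Throughout, $f:[k]^*\to\Delta$ is the target. The \emph{row} of a word $u$ is the function $f_u(e):=f(ue)$, whose arguments we call \emph{suffixes}. We write $n$ for the number of distinct rows. By the Myhill--Nerode theorem, this is the number of states of the minimal automaton for $f$.

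\begin{definition}
\label{def:order}
A total order $\prec$ on $[k]^*$ is \emph{admissible} if
\begin{itemize}
  \item $|u|<|v|$ implies $u\prec v$, and
  \item $u\prec v$ implies $xuy\prec xvy$ for all words $x,y$.
\end{itemize}
\end{definition}

The standard example compares words of equal length lexicographically. Comparing them from the last letter backwards gives another. We fix an admissible order, to which ``smaller'' and ``least'' always refer. Since it is total, $xuy\prec xvy$ also implies $u\prec v$. Every word has finitely many smaller words, and every $w\neq\eps$ has an immediate predecessor $w^-$.

\subsection{The Learning Protocol}

The learner knows $k$, $\Delta$ and $\prec$. Each round goes as follows.
\begin{enumerate}
  \item The learner submits a hypothesis $H:[k]^*\to\Delta$.
  \item If $H=f$, the protocol ends.
  \item Otherwise the learner receives the least word $z$ with $H(z)\neq f(z)$, together with $f(z)$.
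\end{enumerate}
There are no membership queries. We denote by $M_L(f)$ the number of counterexamples that the learner $L$ receives.

\subsection{Efficiency Criteria}

\begin{definition}
\textbf{(Query Optimality.)} A deterministic learner $L$ is \emph{query optimal} if $M_L(f)\leq(1+o(1))(k-1)n\log n$ as $n\to\infty$, uniformly in $k$ and $f$.
\end{definition}

Theorem~\ref{thm:lower} below justifies the name.

\begin{definition}
\textbf{(Computational Efficiency.)} A learner is \emph{computationally efficient} if its hypotheses are automata with at most $n$ states and each round takes $\poly(k,n)$ steps.
\end{definition}

An operation on a letter, an output symbol or a pointer counts as one step. We assume that words can be compared under $\prec$ in linear time, as in the two examples above.

\section{Smallest Counterexamples}
\label{sec:main}

A smallest counterexample $z$ reveals $f(w)$ for every $w\preceq z$, because the hypothesis was right on all smaller words. We therefore treat words as moments in time. At time $z$, the row of $u$ is known on the initial segment $\{e:ue\preceq z\}$. All rows are revealed in the same order of suffixes, and the row of a smaller word is always known at least as far as that of a larger one.

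\begin{definition}
\label{def:separated}
A word $u$ \emph{matches} a word $t$ at time $z$ if $f(ue)=f(te)$ for every $e$ with $ue\preceq z$. Let $S_z$ be the set of words that match no smaller word at time $z$. Its \emph{frontier} is
\[
  F_z:=\{sb: s\in S_z,\ b\in[k]\}\setminus S_z .
\]
A \emph{candidate} for $u$ at time $z$ is a word of $S_z$ that $u$ matches at time $z$.
\end{definition}

The words of $S_z$ will be the states of the hypothesis, and each word of $F_z$ is a transition that must be sent to one of its candidates. Such sets of representatives are standard in automata learning (see e.g.\ \citealp{Vaandrager2022}). What matters here is how the candidate is chosen.

\begin{definition}
\label{def:tree}
Let $S$ be a non-empty set of words with distinct rows. The \emph{discrimination tree} $T(S)$ is defined recursively.
\begin{itemize}
  \item If $S=\{s\}$, it is the single leaf $s$.
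  \item Otherwise its root $v$ carries the least suffix $e_v$ on which the rows of $S$ do not all agree. For each value $c$ that occurs there, the \emph{$c$-child} of $v$ is the root of $T(\{s\in S:f(se_v)=c\})$.
\end{itemize}
\end{definition}

We reserve the word \emph{node} for internal nodes, of which there are at most $|S|-1$. Suffixes increase along every path from the root. The lowest common ancestor of two leaves carries the least suffix on which their rows differ.

\subsection{Guided Sifting Algorithm}

We call our learner \textbf{Guided Sifting (GS)}. It stores:
\begin{itemize}
  \item The most recent counterexample $z$.
  \item A set of words $S$ and a tree $T$ whose leaves are these words.
  \item For each node $v$ of $T$, a \emph{guess} $g(v)\in\Delta$ such that $v$ has a $g(v)$-child.
  \item The current hypothesis $H$, whose set of states is $S$.
\end{itemize}

To route a transition $u$, the subroutine $\Sift$ (Algorithm~\ref{alg:sift}) walks down $T$. It follows the row of $u$ as far as that row is known, and follows the guesses from there on. The guesses are shared, so a mistake on one transition redirects all the transitions that have yet to pass the same node.

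Initially $z=\eps$, $S=\{\eps\}$, $T$ is a single leaf, and $H$ is a one-state automaton with an arbitrary output. If the first counterexample is $\eps$, we correct that output and regard this as part of the initialization. Every other counterexample is passed to $\Update$ (Algorithm~\ref{alg:update}). The values $f(w)$ needed in its last line, including those inside $\Sift$, all have $w\preceq z'$. They are available: $f(z')=c$, and the old hypothesis gives $f(w)$ for $w\prec z'$.

\begin{algorithm}[htbp]
\caption{Sift($u$)}
\label{alg:sift}
\begin{enumerate}[nosep]
  \item $v\leftarrow$ the root of $T$
  \item \textbf{while} $v$ is not a leaf
  \item \quad \textbf{if} $ue_v\preceq z$ \textbf{then} $c\leftarrow f(ue_v)$ \textbf{else} $c\leftarrow g(v)$
  \item \quad $v\leftarrow$ the $c$-child of $v$
  \item \textbf{return} $v$
\end{enumerate}
\end{algorithm}

\begin{algorithm}[htbp]
\caption{GS Update($z'$, $c$), where $c=f(z')$}
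\label{alg:update}
\begin{enumerate}[nosep]
  \item \textbf{for} each prefix $u$ of $z'$ that is not in $S$, shortest first
  \item \quad write $z'=ue$; \quad $t\leftarrow$ the state that $H$ reaches on $u$
  \item \quad \textbf{if} no node on the path from the root to $t$ has suffix $e$ \textbf{then}
  \item \quad\quad insert a node with suffix $e$ and guess $c$ into this path, keeping the suffixes\\
        \hspace*{2em}increasing; its child towards $t$ is its $H(z')$-child
  \item \quad $v\leftarrow$ the node with suffix $e$ on this path
  \item \quad \textbf{if} $v$ has no $c$-child \textbf{then} add $u$ to $S$ and attach it as the $c$-child of $v$
  \item \quad \textbf{if} $u$ is the first prefix handled by this loop \textbf{then} $g(v)\leftarrow c$
  \item $z\leftarrow z'$
  \item rebuild $H$ on $S$: the initial state is $\eps$, the output of $s$ is $f(s)$, and the letter $b$ leads from $s$ to $sb$ if $sb\in S$, and to $\Sift(sb)$ otherwise
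\end{enumerate}
\end{algorithm}

\begin{example}
Let $k=2$, take the standard order, and let $f$ be the indicator of $\{001\}$. Start from the constant $0$ hypothesis. The first counterexample is $001$. It adds the states $0$, $00$ and $001$, and creates three nodes with suffixes $01$, $1$ and $\eps$, all with guess $1$. The next counterexamples are $011$, $101$ and $0010$, and each of them flips one guess. At this point all five frontier words are sent to the state $\eps$. The counterexample $1001$ then adds the state $1$ and a node with suffix $001$ and guess $0$. This single guess sends every frontier word to the new state, and the hypothesis is correct.
\end{example}

The algorithm maintains the following invariants.

\begin{lemma}
\label{lem:invariants}
After the initialization and after every call to $\Update$:
\begin{enumerate}
  \item \emph{Structure.} $S=S_z$ and $T=T(S_z)$.
  \item \emph{Routing.} For every $u\in F_z$, $\Sift(u)$ is well defined and is a candidate for $u$ at time $z$.
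  \item \emph{Consistency.} $H(w)=f(w)$ for every $w\preceq z$.
\end{enumerate}
\end{lemma}

We can now state our main result.

\begin{theorem}
\label{thm:main}
GS is query optimal and computationally efficient. Specifically, for every $k\geq2$, every output alphabet, every admissible order and every target $f$ with $n$ rows:
\begin{enumerate}
  \item \textbf{Query Optimality:} GS identifies $f$, and
  \begin{equation}
    M_{\mathrm{GS}}(f)\leq(k-1)n\log n+n\log k+4n .
    \label{eq:main}
  \end{equation}
  \item \textbf{Computational Efficiency:} Every hypothesis has at most $n$ states, and every round takes $O(kn^3)$ steps.
\end{enumerate}
\end{theorem}

The bound does not depend on $|\Delta|$. Lemma~\ref{lem:invariants} and Theorem~\ref{thm:main} are proved in Appendix~\ref{sec:apx-gs}.

\subsection{Lower Bound and Randomization}

The next theorem holds even for learners that know $n$, have unlimited time, and may submit arbitrary functions as hypotheses.

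\begin{theorem}
\label{thm:lower}
Let $k\geq2$, $n\geq4$ and $\Delta=\{0,1\}$, and put
\[
  N:=(k-1)n(\log n-\log\log n-2).
\]
Every deterministic learner receives at least $N$ counterexamples on some DFA with at most $n$ states. Every randomized learner receives at least $N/2$ in expectation on some such DFA.
\end{theorem}

The factor $\frac12$ is also the right one. It is approached by changing only the rule that sets the guesses.

\begin{theorem}
\label{thm:random}
Let $\Delta=\{0,1\}$ and fix a rational $\eta\in(0,\frac12]$. There is a randomized learner $L$, with hypotheses of at most $n$ states and expected time $\poly(k,n)$ per round, such that for every target with $n$ rows,
\[
  \mathbb{E}\,M_L(f)\leq\frac{1+\eta}{2}(k-1)n\log n+O\!\left(n\log k+\frac n\eta\right).
\]
\end{theorem}

These theorems are proved in Appendices~\ref{sec:apx-lower} and~\ref{sec:apx-random}, respectively.

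\section{Ordered Prediction}
\label{sec:prediction}

In \emph{self-directed learning} \citep{Goldman1994}, the learner repeatedly selects an instance it has not yet seen, predicts its label, and is told the truth, until the domain is exhausted. \citet{Birkendorf2000} converted learners from smallest counterexamples into self-directed learners, so the gap between their efficient and inefficient bounds appears in this model too. The same conversion now closes it.

\begin{proposition}
\label{prp:self}
On the domain $[k]^{\leq\ell}$, there is a self-directed learner that takes $\poly(k,n,\ell)$ steps per prediction and whose number of mistakes on any automaton with $n$ states is at most the right-hand side of \eqref{eq:main}. If $\ell\geq n\geq4$, every deterministic self-directed learner makes at least $N$ mistakes on some DFA with at most $n$ states, where $N$ is as in Theorem~\ref{thm:lower}.
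\end{proposition}

The result also applies to the prediction of automatic sequences \citep{Allouche2003}. Say that an automaton $A$ \emph{generates} $x\in\Delta^\omega$ if $A(w)=x[i]$ whenever $w$ is a base-$k$ representation of $i$, with leading zeros allowed. The digits are read in a fixed direction, which may be either one and is known to the predictor.

\begin{proposition}
\label{prp:automatic}
There is a predictor with the following guarantee. If $x$ is generated by an automaton with $n$ states, its total number of mistakes on the infinite sequence $x$ is at most the right-hand side of \eqref{eq:main}. It spends $\poly(k,n,\log(i+2))$ steps on the symbol $x[i]$.
\end{proposition}

The automaticity bounds of \citet{Kosoy2026a,Kosoy2026b} grow polylogarithmically with the length of the sequence, whereas this one is independent of it. On the other hand, their assumption is weaker, since their automaton only has to work for representations of one padded length. Both propositions are proved in Appendix~\ref{sec:apx-prediction}.

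\appendix

\section{Guided Sifting}
\label{sec:apx-gs}

This appendix proves Lemma~\ref{lem:invariants} and Theorem~\ref{thm:main}. We first analyze a combinatorial game. We then verify the invariants of GS and show that its run is a play of that game.

\subsection{Branch Prediction with Splitting}
\label{sec:game}

A \emph{vertex} is a function $\alpha$ from a finite initial segment of $([k]^*,\prec)$ to $\Delta$. Its \emph{children} are its extensions to the next word. The vertices thus form a tree whose root is the empty function. For a partial function $\alpha$ on $[k]^*$ and a letter $b$, define $\alpha_b(e):=\alpha(be)$ wherever the right-hand side is defined. If $\alpha$ is a vertex then so is $\alpha_b$, by admissibility.

The following is a variant of the game of \citet[Definition~A.1]{Kosoy2026b}. In that game, nature may introduce new elements at arbitrary vertices. In ours, a new element inherits its position from an old one, and this is the source of the sharp constant.

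\begin{definition}
\label{def:game}
Fix a set $R$ of $n$ functions $[k]^*\to\Delta$. The \emph{branch prediction game with splitting} starts with $k$ elements at the root. In each move, nature chooses an element, at a vertex $\alpha$ say, and does one of two things.
\begin{enumerate}
  \item It \emph{activates} the element. The learner predicts a child of $\alpha$, and nature then moves the element to a child of its own choice.
  \item It \emph{splits} the element, replacing it by $k$ elements at the vertices $\alpha_0,\dots,\alpha_{k-1}$.
\end{enumerate}
Nature may split at most $n-1$ times, and every element must always be at a restriction of some function in $R$. A \emph{conflict} is a pair of activations that leave the same vertex for different children.
\end{definition}

Suppose that at each vertex the learner predicts the child taken in its latest mistake there. Then any two consecutive mistakes at a vertex form a conflict, so it suffices to bound conflicts. (For binary outputs, this rule is a plurality vote among the earlier mistakes at the vertex, with ties going to the latest.)

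\begin{proposition}
\label{prp:game}
In any finite play, a family of pairwise disjoint conflicts has at most $K/2$ members, where
\[
  K:=(k-1)n\log n+n\log k+3n .
\]
\end{proposition}

\begin{proof}
\textbf{The weight.} For a finite partial function $\alpha$ from $[k]^*$ to $\Delta$, let $\rho(\alpha)$ be the fraction of the functions in $R$ that extend $\alpha$. Let $\lambda(\alpha):=\frac12$ if $\alpha(\eps)$ is defined, and $\lambda(\alpha):=1$ otherwise. Set $\mu(\emptyset):=1$, and for $\alpha\neq\emptyset$ set
\begin{equation}
  \mu(\alpha):=\frac{k-1}{k}\,\rho(\alpha)+\frac1k\,\lambda(\alpha)\prod_{b\in[k]}\mu(\alpha_b).
  \label{eq:mu}
\end{equation}
The recursion terminates, because passing to $\alpha_b$ shortens every word of the domain. Equation~\eqref{eq:mu} also holds for $\alpha=\emptyset$, and $\mu$ is always positive. Informally, a row is either a copy of a known row, or consists of one label and $k$ further rows. The two terms give
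\begin{align}
  \mu(\alpha)&\geq\frac{k-1}{kn}\quad\text{if some function in $R$ extends }\alpha,
  \label{eq:copy}\\
  \mu(\alpha)&\geq\frac1{2k}\prod_{b\in[k]}\mu(\alpha_b).
  \label{eq:split}
\end{align}

Let $e$ lie outside the domain of $\alpha$, and let $\alpha'$ and $\alpha''$ extend $\alpha$ by two different values at $e$. We claim that
\begin{equation}
  \mu(\alpha')+\mu(\alpha'')\leq\mu(\alpha).
  \label{eq:pair}
\end{equation}
We use induction on $|e|$ and treat the two terms of \eqref{eq:mu} separately. No function extends both $\alpha'$ and $\alpha''$, so $\rho(\alpha')+\rho(\alpha'')\leq\rho(\alpha)$. For the second term there are two cases.
\begin{itemize}
  \item If $e=\eps$, the three products are equal, and $\lambda(\alpha')+\lambda(\alpha'')=1=\lambda(\alpha)$.
  \item If $e=be'$, the three values of $\lambda$ are equal, and the products differ only in the factor indexed by $b$. The induction hypothesis for $e'$ gives $\mu(\alpha'_b)+\mu(\alpha''_b)\leq\mu(\alpha_b)$.
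\end{itemize}
This proves \eqref{eq:pair}.

\textbf{The cost of a conflict.} Define the \emph{cost} of an activation from $\alpha$ to $\alpha'$ as $\log(\mu(\alpha)/\mu(\alpha'))$. By \eqref{eq:pair}, costs are non-negative. If two activations leave $\alpha$ for different children $\alpha'$ and $\alpha''$, then \eqref{eq:pair} and the AM--GM inequality give $\mu(\alpha')\mu(\alpha'')\leq\mu(\alpha)^2/4$. Hence the two activations of a conflict together cost at least 2. It remains to show that all activations together cost at most $K$.

\textbf{The total cost.} Let $j$ be the number of splits so far, and let $\alpha^p$ be the position of the element $p$. Consider the potential
\[
  \Phi:=j\log(2k)+\sum_{p}\log\frac1{\mu(\alpha^p)} .
\]
Initially $\Phi=0$. An activation increases $\Phi$ by exactly its cost, and by \eqref{eq:split} a split does not decrease $\Phi$. So the total cost is at most the final value of $\Phi$. At the end $j\leq n-1$, and there are $k+j(k-1)\leq(k-1)n+1$ elements. By \eqref{eq:copy},
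\[
  \Phi\leq(n-1)\log(2k)+\bigl((k-1)n+1\bigr)\log\frac{kn}{k-1}.
\]
Now $(k-1)\log\frac{k}{k-1}\leq1/\ln2<1.45$, and $\log\frac k{k-1}\leq\log(2k)$, and $\log n\leq0.54n$. Therefore
\[
  \Phi\leq n\log(2k)+(k-1)n\log n+1.45n+0.54n\leq K. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We proceed in four stages. We first study the sets $S_z$, which depend only on the target. We then prove Lemma~\ref{lem:invariants}, count the counterexamples, and bound the running time.

\subsubsection{State Bound}

\begin{lemma}
\label{lem:states}
For every word $z$:
\begin{enumerate}
  \item $S_z$ contains $\eps$, is closed under prefixes, and contains only words $\preceq z$. If $z\preceq z'$ then $S_z\subseteq S_{z'}$.
  \item No word of $S_z$ matches another word of $S_z$ at time $z$. In particular their rows are distinct, and $|S_z|\leq n$.
  \item Every $u\notin S_z$ has a candidate at time $z$, and all its candidates are smaller than $u$.
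\end{enumerate}
\end{lemma}

\begin{proof}
All matching is at time $z$ unless stated otherwise.

\emph{(1).} No word is smaller than $\eps$, so $\eps\in S_z$. If $s$ matches some $t\prec s$, then $sb$ matches $tb\prec sb$ for every letter $b$. This gives closure under prefixes. A word $s\succ z$ matches $\eps$ vacuously, so it is not in $S_z$. A match at time $z'$ is also a match at time $z$, which gives the inclusion.

\emph{(2).} Note that $u\prec t$ and $te\preceq z$ imply $ue\preceq z$. Hence,
\begin{equation}
  \text{if $u\prec t$ and $u$ matches $t$, then $t$ matches $u$.}
  \label{eq:swap}
\end{equation}
So if one of two distinct words matches the other, the larger of them is not in $S_z$.

\emph{(3).} If $u$ matches $t'\prec u$ and $t'$ matches $t$, then $u$ matches $t$, because $ue\preceq z$ implies $t'e\preceq z$. Start from $u$ and keep passing to a smaller word that the current word matches. The process stops at a word of $S_z$, which is then a candidate for $u$. By \eqref{eq:swap}, no word larger than $u$ is a candidate.
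\end{proof}

It follows that every word outside $S_z$ has exactly one prefix in $F_z$, namely its shortest prefix outside $S_z$.

\subsubsection{Model Correctness}

The next lemma describes what happens between two counterexamples.

\begin{lemma}
\label{lem:between}
Assume the invariants of Lemma~\ref{lem:invariants} hold at time $z$, and let $z'$ be the next counterexample. Then $z'\succ z$. Let $u\notin S_z$, and let $t$ be the state that $H$ reaches on $u$. Then $t\prec u$, and
\begin{equation}
  f(te)=H(ue)\qquad\text{whenever }ue\preceq z'.
  \label{eq:copyrow}
\end{equation}
Consequently:
\begin{enumerate}
  \item $S_w=S_z$ whenever $z\preceq w\prec z'$.
  \item Every word of $S_{z'}\setminus S_z$ is a prefix of $z'$.
  \item If $z'=ue$, then $e$ is the least suffix on which $f_u$ and $f_t$ differ.
\end{enumerate}
\end{lemma}

\begin{proof}
Consistency gives $z'\succ z$. By Routing and Lemma~\ref{lem:states}(3), the letter $b$ leads from a state $s$ to a state $\preceq sb$. By induction on $|u|$ we get $t\preceq u$, and $t\neq u$ because $t\in S_z$. Since $S_z$ is closed under prefixes, $H$ also reaches $t$ on the word $t$. Hence $H(ue)=H(te)$ for all $e$. If $ue\preceq z'$, then $te\prec z'$, so $H(te)=f(te)$. This is \eqref{eq:copyrow}.

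Now $H(ue)=f(ue)$ when $ue\prec z'$, and $H(ue)\neq f(ue)$ when $ue=z'$. Together with \eqref{eq:copyrow}, this gives (3). It also shows that $u$ matches $t$ at every time before $z'$, and at time $z'$ too unless $u$ is a prefix of $z'$. This gives (1) and (2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:invariants}]
After the initialization, the invariants are immediate from $S_\eps=\{\eps\}$ and $H(\eps)=f(\eps)$. Assume they hold at time $z$, and consider $\Update(z',c)$.

\emph{Structure.} We show that just before the loop handles a prefix $u$,
\begin{equation}
  S=S_z\cup\{s\in S_{z'}:s\prec u\}\qquad\text{and}\qquad T=T(S).
  \label{eq:loop}
\end{equation}
By Lemma~\ref{lem:between}(2), the loop encounters every word of $S_{z'}\setminus S_z$, and it does so in increasing order. So it suffices to show that, given \eqref{eq:loop}, the iteration adds $u$ exactly when $u\in S_{z'}$ and leaves $T=T(S)$.

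If $u\in S_{z'}$, then by Lemma~\ref{lem:states}(2) it matches no word of $S$ at time $z'$. If $u\notin S_{z'}$, then by Lemma~\ref{lem:states}(3) it has a smaller candidate at time $z'$, and this candidate lies in $S$ by \eqref{eq:loop}. Thus $u\notin S_{z'}$ exactly when some $t'\in S$ has a row that agrees with $f_u$ on all suffixes $\preceq e$.

By Lemma~\ref{lem:between}(3), this condition on $t'$ says that $f_{t'}$ first differs from $f_t$ at $e$, and that $f(t'e)=c$. Such a $t'$ exists exactly when the path to $t$ contains a node with suffix $e$ that has a $c$-child. In that case lines 3--6 change nothing. Otherwise $f_u$ follows the path of $t$ on all suffixes $\prec e$ and leaves the tree at $e$. There $f(ue)=c$, while $f(te)=H(z')\neq c$ by \eqref{eq:copyrow}. So lines 3--6 turn $T(S)$ into $T(S\cup\{u\})$, as required.

\emph{Routing.} Let $u\in F_{z'}$, and let $t_0$ be a candidate for $u$ at time $z'$, which exists by Lemma~\ref{lem:states}(3). Suffixes increase along paths, so $\Sift(u)$ first takes steps with $ue_v\preceq z'$, and afterwards only follows guesses. The steps of the first kind follow the path to $t_0$, because $f(ue_v)=f(t_0e_v)$. In particular, the children they ask for exist. If no guess is used, the result is $t_0$. Otherwise let $v$ be the first node at which a guess is used. Both $t_0$ and the resulting leaf $t$ lie below $v$, so their rows agree on all suffixes $\prec e_v$. Since $ue_v\succ z'$, these include every $e$ with $ue\preceq z'$. Hence $t$ is a candidate.

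\emph{Consistency.} Let $H$ be the rebuilt hypothesis. We use induction on $w\preceq z'$. If $w\in S_{z'}$, then $H$ reaches the state $w$ and outputs $f(w)$. Otherwise write $w=ue$ with $u\in F_{z'}$, and let $t:=\Sift(u)$. Then $t\prec u$, so $te\prec w$, and
\[
  H(w)=H(te)=f(te)=f(ue).
\]
The middle equality is the induction hypothesis, and the last holds because $t$ is a candidate for $u$.
\end{proof}

\subsubsection{Query Optimality}
\label{sec:reduction}

\textbf{The play.} We associate with $f$ a play of the game of Definition~\ref{def:game}, with $R$ the set of rows of $f$. Let $\alpha(u,w)$ be the restriction of $f_u$ to $\{e:ue\preceq w\}$, which is a vertex. At time $w$ the elements are the words $u\in F_w$, and $u$ is at $\alpha(u,w)$. At time $\eps$ these are the $k$ letters, all at the root.

Let $w\neq\eps$. Since $w\notin S_{w^-}$, it has a unique prefix $u\in F_{w^-}$, which we call its \emph{owner}. Write $w=ue$. Time passes from $w^-$ to $w$ in two steps.
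\begin{enumerate}
  \item The owner is activated. It leaves the vertex $v(w):=\alpha(u,w^-)$, which is the restriction of $f_u$ to the suffixes $\prec e$, for the child with value $f(w)$. The other elements are not prefixes of $w$, so they stay in place.
  \item The words $s\in S_w\setminus S_{w^-}$ are split, shortest first. Each is an element when its turn comes, because $S_w$ is closed under prefixes. Its successors $sb$ land at the right vertices, because $\alpha(s,w)_b=\alpha(sb,w)$.
\end{enumerate}
There are at most $n-1$ splits by Lemma~\ref{lem:states}(2), and every position is a restriction of a row. So the play is legal. Two words $w,w'$ with $v(w)=v(w')$ and $f(w)\neq f(w')$ give a conflict.

We identify a node $v$ of a discrimination tree with the vertex obtained by restricting the row of any leaf below it to the suffixes $\prec e_v$. Under this identification, distinct nodes are distinct vertices, and a node remains a node as $S$ grows. Hence at most $n-1$ vertices ever become nodes.

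\begin{lemma}
\label{lem:guess}
Let $z$, $H$, $T$ and $g$ be the data of GS at the start of a round, and let $z'$ be the counterexample received. Let $z\prec w\preceq z'$, and write $w=ue$ with $u\in F_z$. Put $t:=\Sift(u)$. Then $u$ is the owner of $w$, and $v(w)$ is the restriction of $f_t$ to the suffixes $\prec e$. If $v(w)$ is a node of $T$, then $H(w)=g(v(w))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:between}(1), $F_{w^-}=F_z$, so $u$ is the owner. The hypothesis reaches $t$ on $u$. For $e'\prec e$ we have $ue'\prec z'$, so \eqref{eq:copyrow} gives $f(te')=H(ue')=f(ue')$. This identifies $v(w)$. If $v(w)$ is a node, it is therefore the node with suffix $e$ on the path to $t$. Since $ue\succ z$, the call $\Sift(u)$ followed the guess at this node. Hence $g(v(w))=f(te)$, which equals $H(w)$ by \eqref{eq:copyrow}.
\end{proof}

\textbf{Counting the counterexamples.} Consider a counterexample $z'\neq\eps$. The first prefix handled by $\Update$ is its owner, so by Lemma~\ref{lem:guess} the node selected in line 5 of that iteration is $v(z')$. After the update, $v(z')$ is thus a node with guess $f(z')$. Only line 7 changes the guess of an existing node. So this guess stays in place until the next counterexample $z''$ with $v(z'')=v(z')$, if there is one. By Lemma~\ref{lem:guess}, the hypothesis refuted by $z''$ has the value $f(z')$ on $z''$. Therefore $f(z'')\neq f(z')$, and these two counterexamples form a conflict.

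Take any finite initial part of the run, and let $j_v$ be the number of its counterexamples $z'\neq\eps$ with $v(z')=v$. Pairing the first with the second, the third with the fourth, and so on, gives $\lfloor j_v/2\rfloor$ disjoint conflicts at $v$. At most $n-1$ vertices have $j_v>0$, since each of them becomes a node. By Proposition~\ref{prp:game},
\[
  \sum_v j_v\leq(n-1)+2\sum_v\lfloor j_v/2\rfloor\leq(n-1)+K .
\]
The initialization accounts for at most one more counterexample. So the run is finite, it ends with $H=f$, and $M_{\mathrm{GS}}(f)\leq K+n$. This is \eqref{eq:main}.

\subsubsection{Computational Efficiency}

Every hypothesis has $|S_z|\leq n$ states. Two automata with at most $n$ states each that compute different functions differ on a word of length less than $2n$ \citep{Moore1956}. Shorter words come first in $\prec$, so every counterexample has length less than $2n$. The same is then true of the words in $S$ and the suffixes in $T$, which are pieces of counterexamples.

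A path in $T$ has fewer than $n$ nodes. At each of them we compare words of length $O(n)$ or evaluate an automaton on such a word. Hence one iteration of the loop in $\Update$, or one call to $\Sift$, takes $O(n^2)$ steps. A round has at most $2n$ iterations and at most $kn$ calls, for a total of $O(kn^3)$ steps. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{The Lower Bound}
\label{sec:apx-lower}

An arbitrary shattered set would not suffice here, because the labels of other words might give away its labels early. We use a set that is shattered while all other labels stay fixed.

\begin{lemma}
\label{lem:shatter}
For $k\geq2$ and $n\geq4$, there is a set $W\subseteq[k]^{\leq n}$ with $|W|\geq N$ such that every subset of $W$ is the language of a DFA with $n$ states.
\end{lemma}

\begin{proof}
Let $m:=\lfloor\log(n/\log n)\rfloor\geq1$ and $h:=n-2^m$. Put
\[
  W:=\{0^ia0^j: 0\leq i<h,\ 1\leq a<k,\ 0\leq j<m\}.
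\]
These words are distinct and have length at most $n$, and
\[
  |W|=(k-1)hm\geq(k-1)n\left(1-\frac1{\log n}\right)(\log n-\log\log n-1)\geq N .
\]

Fix $U\subseteq W$. For each $y=y_0\dots y_{m-1}\in\{0,1\}^m$, take a state $q_y$ with output $y_0$. The letter $0$ leads from $q_y$ to $q_{y_1\dots y_{m-1}0}$, and every other letter leads to $q_{0^m}$. Started at $q_y$, the automaton accepts exactly the words $0^j$ with $j<m$ and $y_j=1$.

Add rejecting states $p_0,\dots,p_{h-1}$, with $p_0$ initial. The letter $0$ leads from $p_i$ to $p_{i+1}$, and from $p_{h-1}$ to $q_{0^m}$. A letter $a\neq0$ leads from $p_i$ to the state $q_y$ in which $y_j=1$ exactly when $0^ia0^j\in U$. This DFA has $h+2^m=n$ states and accepts $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
List $W$ as $w_1\prec w_2\prec\dots$, and consider the targets that vanish outside $W$. Fix the learner's random bits, if it has any. Let $H_i$ be its first hypothesis that is correct on all words $\prec w_i$. If there is none, the learner receives infinitely many counterexamples, which only strengthens the claim.

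All counterexamples before $H_i$ are smaller than $w_i$. So $H_i$, and whether it exists, are determined by $f(w_1),\dots,f(w_{i-1})$. If $H_i(w_i)\neq f(w_i)$, then $w_i$ is returned as a counterexample.

Against a deterministic learner, choose $f(w_i):=1-H_i(w_i)$ successively for $i=1,2,\dots$. Then every word of $W$ is returned. Against a randomized learner, choose the labels on $W$ independently and uniformly. Then each $w_i$ is returned with probability at least $\frac12$, so some fixed target gives at least $|W|/2$ counterexamples in expectation.
\end{proof}

\section{Randomized Guesses}
\label{sec:apx-random}

In this appendix we prove Theorem~\ref{thm:random}. We use the following guarantee for Randomized Weighted Majority \citep{Littlestone1994}, specialized to two constant experts. Let $\beta:=1-\eta$ with $0<\eta\leq\frac12$. Given a fixed finite bit sequence, predict each bit to be $1$ with probability
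\begin{equation}
  p:=\frac{\beta^{N_0}}{\beta^{N_0}+\beta^{N_1}},
  \label{eq:rwm}
\end{equation}
where $N_c$ is the number of earlier bits equal to $c$. In terms of the final counts, the expected number of mistakes is at most
\begin{equation}
  \frac{\min(N_0,N_1)\ln(1/\beta)+\ln2}{1-\beta}\leq(1+\eta)\min(N_0,N_1)+\frac1\eta .
  \label{eq:rwm-bound}
\end{equation}

\textbf{The learner.} Say that a word $w\neq\eps$ \emph{visits} $v$ if $v=v(w)$ is a node of $T(S_{w^-})$. This notion depends only on $f$. Each node is visited finitely often, because there are finitely many elements in the play and each leaves a given vertex at most once. Let $p_v(w)$ be the value of \eqref{eq:rwm} when $N_c$ counts the visits to $v$ by words $\preceq w$ with label $c$.

Each node $v$ receives an independent uniform threshold $\theta_v\in[0,1]$, which is kept for the whole run. We modify GS only in its guesses. Just before rebuilding the hypothesis at time $z$, it sets for every node
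\[
  g(v):=1\text{ if }\theta_v<p_v(z),\qquad g(v):=0\text{ otherwise.}
\]
The proofs of Lemmas~\ref{lem:invariants}, \ref{lem:between} and~\ref{lem:guess} did not use how the guesses were chosen, so these lemmas still hold.

The counts are easy to maintain. By Lemma~\ref{lem:guess}, the visits between consecutive counterexamples $z$ and $z'$ are the words $ue_v$ with $z\prec ue_v\preceq z'$, where $u\in F_z$ and $v$ is on the path to $\Sift(u)$ in the old tree. Their labels are known once $z'$ is received. The binary digits of $\theta_v$ are drawn only when a comparison needs them, so a round takes expected polynomial time.

\textbf{The analysis.} Let $z'$ be the counterexample that follows time $z$, and suppose that it visits $v$. By Lemma~\ref{lem:guess}, every visit to $v$ strictly between $z$ and $z'$ has the label $g(v)$. A label $1$ increases $p_v$ and a label $0$ decreases it. So these visits do not change the outcome of the comparison with $\theta_v$. Applying Lemma~\ref{lem:guess} to $z'$ itself, we get
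\[
  f(z')\neq g(v)=\mathbf 1\bigl[\theta_v<p_v((z')^-)\bigr].
\]
Hence the number of counterexamples that visit $v$ is at most the number of visits $w$ with $f(w)\neq\mathbf 1[\theta_v<p_v(w^-)]$. The sequence of visits and their labels is fixed by $f$, and the indicator equals $1$ with probability $p_v(w^-)$. So the expectation of this number is bounded by \eqref{eq:rwm-bound}, applied to the final counts $N_0(v)$ and $N_1(v)$.

The visits to $v$ contain $\min(N_0(v),N_1(v))$ disjoint conflicts. By Proposition~\ref{prp:game}, the sum of these minima over all nodes is at most $K/2$. A counterexample $z'\neq\eps$ that visits no node turns $v(z')$ into a node, which happens at most $n-1$ times. Allowing one counterexample for the initialization, we obtain
\[
  \mathbb E\,M_L(f)\leq n+(1+\eta)\frac K2+\frac{n-1}\eta .
\]
This proves Theorem~\ref{thm:random}. \qed

\section{From Counterexamples to Predictions}
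\label{sec:apx-prediction}

\begin{proof}[Proof of Proposition~\ref{prp:self}]
Select the words in increasing order and predict with the current hypothesis of GS. When a mistake occurs on $w$, the hypothesis is correct on all smaller words. It is correct up to the previous mistake by Consistency, and it has not erred since. So $w$ is the smallest counterexample, and we pass it to GS. Theorem~\ref{thm:main} bounds the mistakes and the time.

For the lower bound, the domain contains the set $W$ of Lemma~\ref{lem:shatter}. The adversary answers $0$ outside $W$ and contradicts every prediction inside $W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:automatic}]
Let $f$ be the function computed by the generating automaton. Order words by length and then by the number they represent. In either reading direction, this is one of the two admissible orders of Section~\ref{sec:setting}. The empty word represents $0$. Among the words of length $\ell\geq1$, those whose most significant digit is zero come first, and we call them \emph{padded}. They are followed by the representations of $k^{\ell-1},\dots,k^\ell-1$, in this order.

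We run GS as in the previous proof, predicting $x[i]$ by the value of the hypothesis on the unpadded representation of $i$. The padded words of length $\ell$ must be processed just before $x[k^{\ell-1}]$. At that moment $H$ is correct on all shorter words. So the true label of a padded word $w$ is $H(\bar w)$, where $\bar w$ is $w$ without its leading zero.

Suppose some digits of $w$ are prescribed. Dynamic programming over positions and pairs of states decides in polynomial time whether they can be completed to a padded word with $H(w)\neq H(\bar w)$. Fixing the digits one at a time, from the most significant, we find the least such word if there is one. It is the smallest counterexample, and we pass it to GS. We repeat until there is none.

Every mistake on $x$ and every repetition of this step uses up one counterexample. Theorem~\ref{thm:main} therefore bounds both the number of mistakes and the time per symbol.
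\end{proof}

\end{document}
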